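\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The splitting of Hilbert class fields of abelian number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an abelian number field with Galois group $G$ and Hilbert class field $H$. We study how often $\Gal(H/\QQ)$ is a split extension of $G$ by the class group, when the fields are ordered by conductor. For every non-cyclic $G$ of odd order the proportion is $0$, although the necessary condition of Cornell and Rosen holds almost always. For biquadratic fields the proportion is $8/13$. For arbitrary $G$ we find the order of the extension class for almost all fields, up to a factor dividing twice the radical of $|G|$. The proofs combine the cohomology of units with estimates for character sums over the ramified primes.
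\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Hilbert exact sequence}
Let $K/\QQ$ be a finite Galois extension with group $G$, and let $H$ be the Hilbert class field of $K$. Artin reciprocity gives an exact sequence
\begin{equation}\label{eq:HES}
1\to \Cl_K\to \Gal(H/\QQ)\to G\to 1 .
\end{equation}
It was once believed that this sequence always splits \cite{Her}. Wyman \cite{Wym} showed that it need not, and proved that it does when $G$ is cyclic; Gold \cite{Gol} gave another proof. Cornell and Rosen \cite{CR} found a necessary condition for splitting, which for abelian fields of odd degree is equivalent to the Hasse norm principle for $K/\QQ$. Further criteria appear in \cite{Bon,Yu}, and Duan, Emmrich, Ma and Wang \cite{DEMW} relate the problem to the density of principal primes.

The obstruction of Cornell and Rosen suggests that splitting should be unusual when $G$ is not cyclic, but it cannot prove this. Indeed, Frei, Loughran and Newton \cite{FLN2} showed that almost all abelian fields with a given group, ordered by conductor, satisfy the Hasse norm principle. As far as we know, the proportion of fields for which \eqref{eq:HES} splits has not been determined for any non-cyclic abelian group. We determine it for all abelian groups of odd order and for most of even order.

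Fix a non-trivial finite abelian group $G$. A \emph{$G$-field} is a Galois number field $K\subset\bar\QQ$ together with an isomorphism $\Gal(K/\QQ)\cong G$. Let $N(X)$ be the number of $G$-fields of conductor at most $X$. All proportions are taken among these fields, as $X\to\infty$. Thus a property holds for $0\%$ of $G$-fields if it holds for $o(N(X))$ of them, and for a positive proportion if it holds for $\gg N(X)$ of them.

\begin{theorem}\label{thm:odd}
Let $G$ be a finite abelian group with a non-cyclic Sylow subgroup of odd order. Then \eqref{eq:HES} splits for $0\%$ of $G$-fields.
\end{theorem}

Together with Wyman's theorem, this settles the question in odd degree. It also shows that, for non-cyclic $G$ of odd order, almost every $G$-field is a counter-example to the converse of the theorem of Cornell and Rosen. The exceptional set can be infinite. For example, let $\ell$ be an odd prime and let $p,q\equiv1\bmod\ell$ be distinct primes, with $p$ not an $\ell$th power modulo $q$. The $(\ZZ/\ell\ZZ)^2$-field of conductor $pq$ has class number prime to $\ell$, so its sequence splits.

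Biquadratic fields behave differently. Write $K=\QQ(\sqrt{d_1},\sqrt{d_2})$ with $d_1,d_2$ square-free, and consider the following condition.
\begin{equation}\label{eq:star}
\parbox{0.85\linewidth}{Either $2$ is totally ramified in $K$, or an odd number of the primes dividing $d_1d_2$ are inert in some quadratic subfield of $K$.}
\end{equation}

\begin{theorem}\label{thm:biquad}
Let $G=(\ZZ/2\ZZ)^2$.
\begin{enumerate}
\item The sequence \eqref{eq:HES} splits for every $G$-field which satisfies \eqref{eq:star}.
\item The $G$-fields for which it splits and \eqref{eq:star} fails form $0\%$ of all $G$-fields.
\item The proportion of $G$-fields for which it splits is $8/13$.
\end{enumerate}
\end{theorem}

For general $G$ we have the following.

\begin{theorem}\label{thm:general}
Let $G$ be a non-trivial finite abelian group.
\begin{enumerate}
\item If $|G|/\exp(G)\leq2$, then \eqref{eq:HES} splits for a positive proportion of $G$-fields.
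\item If $|G|/\exp(G)$ does not divide $8$, then it splits for $0\%$ of $G$-fields.
\end{enumerate}
\end{theorem}

We do not decide the cases $|G|/\exp(G)\in\{4,8\}$.

\subsection{The order of the extension class}
Let $o(K)$ be the order of the class of \eqref{eq:HES} in $\HH^2(G,\Cl_K)$, and let $e(K)$ be the least common multiple of the ramification indices of $K$. The inertia groups generate $G$ and are quotients of the groups $\ZZ_p^\times$, so
\begin{equation}\label{eq:e}
\exp(G)\mid e(K)\mid 2\exp(G).
\end{equation}
One always has $o(K)\mid |G|/e(K)$ (Lemma \ref{lem:order}), which contains Wyman's theorem. This bound is almost always close to the truth.

\begin{theorem}\label{thm:order}
For $100\%$ of $G$-fields we have $o(K)=|G|/(e(K)t(K))$, where $t(K)$ divides twice the product of the primes dividing $|G|$.
\end{theorem}

\subsection{Proof strategy}
By the Shafarevich--Weil theorem, $t(K)$ is controlled by the locally trivial classes in $\HH^3(G,\OO_K^\times)$. We show that for almost all $K$ the unit group nearly decomposes according to the characters of $G$. This bounds the exponent of $\HH^3(G,\OO_K^\times)$ and gives Theorem \ref{thm:order}. When the bound does not suffice, we express the cohomology classes in terms of ambiguous principal ideals. A locally trivial class then gives a linear relation between the factorisations of these ideals, and we show that unexpected relations are rare.

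Both steps impose conditions at every ramified prime, and these conditions vary with the field. We treat them with a single cancellation result, Proposition \ref{prop:osc}. The second step is a first moment argument in the style of Heath-Brown \cite{HB} and Fouvry--Kl\"uners \cite{FK}. Character sums of this kind were used for general abelian groups by Koymans and Rome \cite{KR}.

\subsection{Concluding remarks}
Our results are unconditional, but they use Siegel's theorem and so give no effective rate of convergence. The $0\%$ and $100\%$ statements are unchanged if one orders by the product of the ramified primes. Other base fields would require new work, since their units contribute further classes in degree three.

\subsection{Outline of the paper}
Section \ref{sec:param} parametrises $G$-fields by tuples of prime ideals, and Section \ref{sec:sums} estimates character sums over such tuples. Section \ref{sec:apps} deduces the properties of almost all $G$-fields that we need. Section \ref{sec:class} contains the cohomological calculations and the proofs of the four theorems.

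\subsection{Notation and conventions}
We write $G$ additively. For a prime $\ell$, we denote by $G_\ell$ the $\ell$-Sylow subgroup and by $K_\ell$ the maximal subfield of $K$ of $\ell$-power degree, and we identify $\Gal(K_\ell/\QQ)$ with $G_\ell$. The inertia group, decomposition group and ramification index at $p$ are $I_p$, $D_p$ and $e_p$. We write $\omega(n)$ for the number of primes dividing $n$, and $\mathcal L=\log\log X$. Implied constants may depend on $G$ and on all parameters described as fixed.

\section{From abelian fields to tuples of primes}\label{sec:param}

\subsection{Types and shapes}
By class field theory, $G$-fields correspond to continuous surjections $\varphi:\widehat\ZZ^\times\to G$. Let $\varphi_p$ be the restriction of $\varphi$ to $\ZZ_p^\times$; its image is $I_p$. For $\chi\in\Hom(G,\FF_\ell)$ and $n=p^vu\in\QQ^\times$ with $u\in\ZZ_p^\times$, the norm residue symbol is, up to sign,
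\begin{equation}\label{eq:symbol}
(\chi,n)_p=\chi\varphi_p(u)-v\sum_{q\neq p}\chi\varphi_q(p).
\end{equation}
It vanishes if $n$ is a norm from the field cut out by $\chi$.

A \emph{type} is a non-trivial cyclic subgroup $C\subseteq G$. Put $k_C=\QQ(\mu_{|C|})$ and fix an isomorphism $\mu_{|C|}\cong C$. For $p\nmid|G|$, the power residue symbol gives a bijection between the primes $\fp$ of $k_C$ of norm $p$ and the surjections $\ZZ_p^\times\to C$. If $\varphi_p$ arises in this way, we say that $p$ and $\fp$ have type $C$.

Fix $\varepsilon>0$, sufficiently small in terms of $G$, and put $Z=\exp((\log X)^\varepsilon)$. A prime is \emph{large} if it exceeds $Z$, and \emph{small} otherwise. A \emph{shape} is a tuple $(\varphi_0;C_1,\dots,C_r)$, where the $C_i$ are types and $\varphi_0:\widehat\ZZ^\times\to G$ is ramified only at small primes. Let $f_0$ be the conductor of $\varphi_0$. A \emph{point} of this shape is a tuple $(\fp_1,\dots,\fp_r)$, where $\fp_i$ is a prime of $k_{C_i}$, the norms $p_i$ are distinct large primes, and $f_0p_1\cdots p_r\leq X$.

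A homomorphism $\varphi$ of conductor at most $X$ with $r$ large ramified primes arises from exactly $r!$ pairs consisting of a shape and a point. We therefore give each such pair the weight $1/r!$.

\subsection{Typical shapes}
Let $w$ be the number of types, and let $r_C=\#\{i:C_i=C\}$. A shape is \emph{typical} if
\[
\omega(f_0)\leq 2w\varepsilon\mathcal L\qquad\text{and}\qquad |r_C-\mathcal L|\leq2\varepsilon\mathcal L\quad\text{for every type }C .
\]

\begin{lemma}\label{lem:typical}
$100\%$ of $G$-fields have typical shape.
\end{lemma}

\begin{proof}
We have $N(X)\asymp X(\log X)^{w-1}$ by \cite{Mak} or \cite{Woo}. If $g$ is a non-negative multiplicative function, supported on square-free integers and bounded on primes, then
\[
\sum_{n\leq X}g(n)\ll\frac X{\log X}\exp\Big(\sum_{p\leq X}\frac{g(p)}p\Big)
\]
by \cite[Thm.~01]{HT}. Sort the $\varphi$ by the product $n$ of their ramified primes, and apply Mertens' theorem in each $k_C$. For fixed $z>0$, the averages of $z^{r_C}$ and $z^{\omega(f_0)}$ over $G$-fields are then $O(e^{(z-1)(1-\varepsilon)\mathcal L})$ and $O(e^{(z-1)w\varepsilon\mathcal L})$. Now use Markov's inequality, with $z=1\pm\varepsilon/2$ in the first case and $z=2$ in the second.
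\end{proof}

If the shape is typical, then $\varphi$ is surjective and every non-trivial character of $G$ is ramified at a large prime. Hence
\begin{equation}\label{eq:disjoint}
K\cap\QQ(\mu_n)=\QQ\quad\text{whenever all prime factors of $n$ are small.}
\end{equation}

\section{Character sums}\label{sec:sums}

Fix a positive multiple $M$ of $2|G|$. In this section a \emph{character} is a primitive ray class character of one of the fields $k_C$, of order dividing $M$. Let $\rho(\chi)$ be the product of the rational primes which do not divide $M$ and lie below a prime where $\chi$ ramifies. The conductor of $\chi$ has norm $\ll\rho(\chi)^{O(1)}$, and there are $\ll R^{O(1)}$ characters with $\rho(\chi)\leq R$.

\subsection{Exceptional characters}
Fix $A>0$. Call a non-trivial character $\chi$ \emph{exceptional} if
\begin{equation}\label{eq:exc}
\Big|\sum_{N\fp\leq y}\chi(\fp)\Big|>\frac y{(\log X)^A}\qquad\text{for some }y\in[Z,X].
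\end{equation}
We bound their number by the standard device of applying the large sieve to a high power of the sum.

\begin{lemma}\label{lem:exc}
The sum of $|G|^{\omega(\rho(\chi))}/\rho(\chi)$ over the exceptional $\chi$ with $\rho(\chi)\leq X$ is $O((\log X)^{-A})$.
\end{lemma}

\begin{proof}
We may work in one field $k_C$. Let $2\leq R\leq X$, and let $\chi,\chi'$ be characters with $\rho\leq R$. For $x\geq1$, the sum $\sum_\fa\chi(\fa)\bar\chi'(\fa)e^{-N\fa/x}$ is $O(x)$. If $\chi\neq\chi'$ it is $\ll x^{1/2}R^{O(1)}$, by Mellin inversion and the convexity bound on the critical line. By duality there is a constant $b>0$ such that
\begin{equation}\label{eq:sieve}
\sum_{\rho(\chi)\leq R}\Big|\sum_{N\fa\leq x}a_\fa\chi(\fa)\Big|^2\ll x\sum_\fa|a_\fa|^2\qquad(x\geq R^b)
\end{equation}
for all complex numbers $a_\fa$.

After halving the right-hand side of \eqref{eq:exc}, we may restrict $y$ to a geometric progression with $O((\log X)^{A+1})$ terms. Fix such a $y$, and let $j\geq1$ be minimal with $y^j\geq R^b$. Write the $j$th power of the sum in \eqref{eq:exc} as $\sum_{N\fa\leq y^j}a_\fa\chi(\fa)$. For large $X$ we have $0\leq a_\fa\leq j!$ and $\sum a_\fa\leq y^j$. By \eqref{eq:sieve}, the number of $\chi$ with $\rho(\chi)\leq R$ whose sum is large at $y$ is
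\[
\ll\big(4j(\log X)^{2A}\big)^j\ll(\log X)^{2A+2}R^{1/4},
\]
since $j\leq1+b\log R/(\log X)^{\varepsilon}$. So there are $\ll(\log X)^{3A+3}R^{1/4}$ exceptional characters with $\rho(\chi)\leq R$.

The Siegel--Walfisz theorem for a fixed number field \cite{Gst} saves any power of $\log y$ in the sum in \eqref{eq:exc}, provided that the norm of the conductor is at most a fixed power of $\log y$. Thus, for large $X$, no exceptional character has $\rho(\chi)\leq(\log X)^{8A+6}$. As $|G|^{\omega(\rho)}\ll\rho^{1/4}$, a dyadic summation completes the proof.
\end{proof}

\subsection{Oscillating functions}
Let $g$ be a function on the points of a shape, with $|g|\leq1$. We call $g$ \emph{oscillating} if there is an index $i$ with the following property: for every choice of the coordinates other than $\fp_i$, the function $g$ is a constant times $\chi(\fp_i)$, for a non-trivial character $\chi$ of $k_{C_i}$ with $\rho(\chi)\mid f_0\prod_{j\neq i}p_j$. Both the constant and $\chi$ may depend on the other coordinates in any way.

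\begin{proposition}\label{prop:osc}
Let $P$ be a property of $G$-fields, and fix $B>0$. Suppose that on every typical shape the indicator function of $P$ is at most $\delta(X)+g$, where $\delta(X)\to0$ and $g$ is a linear combination of oscillating functions whose coefficients have absolute sum at most $(\log X)^B$. Then $P$ holds for $0\%$ of $G$-fields.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:typical}, it is enough to show that the weighted sum of the functions $g$ is $o(X)$. Consider an oscillating function with index $i$. Put $f=f_0\prod_{j\neq i}p_j$ and $y=X/f$, and sum first over $\fp_i$. We may assume that $y>Z$. Inserting the primes of degree greater than one, and those above the $p_j$, costs $O(y^{1/2}+\log X)$. So the inner sum is $O(y(\log X)^{-A})$, unless $f$ is divisible by $\rho(\chi)$ for an exceptional $\chi$. In that case it is $O(y)$.

These bounds do not depend on the function. Summing them over $i$, the remaining coordinates and the shapes, with weight $1/r!$, amounts to summing over a type and a homomorphism $\widehat\ZZ^\times\to G$ of conductor $f$. There are $O(|G|^{\omega(f)})$ such homomorphisms, and $\sum_{f\leq X}|G|^{\omega(f)}/f\ll(\log X)^{|G|}$. By Lemma \ref{lem:exc} the total is $O(X(\log X)^{B+|G|-A})$, and we take $A>B+|G|$.
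\end{proof}

\section{Some applications of Proposition \ref{prop:osc}}\label{sec:apps}

\subsection{Frobenius elements of ramified primes}

\begin{proposition}\label{prop:frob}
Fix a type $C$ and a positive integer $B$. Suppose that to each homomorphism $\bar\varphi:\widehat\ZZ^\times\to G/C$ we attach at most $B$ pairs $(L,\sigma)$. Here $L/k_C$ is abelian of degree at most $B$, unramified at the finite primes coprime to $2|G|$ and to the conductor of $\bar\varphi$, and $\sigma\in\Gal(L/k_C)$. Then for $100\%$ of $G$-fields the following holds: for each pair attached to $\varphi\bmod C$, some large prime $\fp$ of type $C$ has Frobenius element $\sigma$ in $L$.
\end{proposition}

\begin{proof}
We may assume that exactly one pair is attached to each $\bar\varphi$. On a typical shape, this pair does not depend on the coordinates of type $C$. The indicator function of failure is
\[
\prod_{i:\,C_i=C}\Big(1-\frac1{[L:k_C]}\sum_{\chi}\bar\chi(\sigma)\chi(\fp_i)\Big),
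\]
where $\chi$ runs over the characters of $\Gal(L/k_C)$. Number these characters, separate the possible values of $[L:k_C]$, and expand. The part involving only the trivial character is at most $(1-1/B)^{r_C}$. The rest is a combination of oscillating functions whose coefficients have absolute sum at most $B2^{r_C}$. Apply Proposition \ref{prop:osc} with $M=2|G|B!$.
\end{proof}

\begin{corollary}\label{cor:decomp}
For $100\%$ of $G$-fields and all $x,y\in G$ with $x\neq0$, there is a large prime $p\equiv1\bmod\exp(G)$ with $I_p=\langle x\rangle$ and $D_p=\langle x,y\rangle$.
\end{corollary}

\begin{proof}
Take $C=\langle x\rangle$ and $L=K^C(\mu_{\exp(G)})$. By \eqref{eq:disjoint}, we may choose $\sigma$ to act as $y$ on $K^C$ and trivially on $\mu_{\exp(G)}$.
\end{proof}

By Tate's criterion \cite[\S11.4]{Tat}, these fields satisfy the Hasse norm principle. This use of bicyclic decomposition groups in a family is due to Frei, Loughran and Newton \cite{FLN1,FLN2}. Here it serves to show that certain central extensions are abelian.

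\begin{proposition}\label{prop:norms}
For $100\%$ of $G$-fields the following holds. Let $F\subset F'\subseteq K_\ell$ with $[F':F]=\ell$, and let $C\subseteq G_\ell$ be a type which acts trivially on $F$ but not on $F'$. Then every element of $\OO_F[1/2]^\times$ which is a norm from $F'$ is an $\ell$th power in $Fk_C$.
\end{proposition}

\begin{proof}
Write $k=k_C$, and note that $F$ is determined by $\varphi\bmod C$. Consider the fields $L=Fk(u^{1/\ell})$, with $u\in\OO_F[1/2]^\times$, which are abelian over $k$ and different from $Fk$. Their number is bounded in terms of $G$. Attach to each a generator of $\Gal(L/Fk)$. We assume that $K$ satisfies Proposition \ref{prop:frob} for these pairs, as well as Corollary \ref{cor:decomp} and \eqref{eq:disjoint}.

Suppose that the norms in the statement have non-trivial image in $(Fk)^\times/(Fk)^{\times\ell}$. The $\ell$-group $\Gal(Fk/k)\cong\Gal(F/\QQ)$ acts on this image, so it fixes the non-trivial class of some norm $u$. Then $L=Fk(u^{1/\ell})$ is Galois over $k$, and $\Gal(L/k)$ is a central extension of $\Gal(F/\QQ)$.

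Let $x,y,p$ be as in Corollary \ref{cor:decomp}. Then $p$ splits completely in $k$, and $L/Fk$ is unramified above $p$. An inertia group of $L/k$ above $p$ is therefore tame, of order dividing $p-1$, so the corresponding decomposition group is abelian. It contains lifts of the images of $x$ and $y$, and hence these lifts commute. It follows that $L/k$ is abelian.

There is thus a large prime $\fp$ of type $C$ whose Frobenius element generates $\Gal(L/Fk)$. Its norm splits completely in $F$, and $u$ is not an $\ell$th power at some prime of $F$ above it. That prime ramifies in $F'$, by the choice of $C$. But a unit which is a norm from a tamely ramified local extension of degree $\ell$ is an $\ell$th power. This is a contradiction.
\end{proof}

\subsection{Relations between norms}
Let $\ell$ be odd and suppose that $G_\ell\cong\ZZ/\ell^a\ZZ\oplus\ZZ/\ell\ZZ$ with $a\geq1$. Let $\chi_0,\dots,\chi_\ell$ generate the $\ell+1$ lines of $\Hom(G,\FF_\ell)$, and let $F_j$ be the field cut out by $\chi_j$. Fix a non-zero $z\in\ell^{a-1}G_\ell$. We choose $\chi_0$ so that
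\begin{equation}\label{eq:chi0}
\chi_0(z)=0\quad\text{if }a=1,\qquad\quad \ell^{a-1}g=\chi_0(g)z\ \text{ for all }g\in G_\ell\quad\text{if }a\geq2.
\end{equation}

\begin{proposition}\label{prop:relodd}
For $100\%$ of $G$-fields, the only $n_0,\dots,n_\ell\in\QQ^\times/\QQ^{\times\ell}$ with the following properties are $n_0=\dots=n_\ell=1$.
\begin{enumerate}
\item Each $n_j$ is a norm from $F_j$.
\item For $j\geq1$, we have $v_p(n_j)=0$ unless $p$ ramifies in $F_j$.
\item If $a=1$ then $n_0=1$. If $a\geq2$ then $v_p(n_0)=0$ unless $p$ ramifies in $K_\ell$.
\item We have $\sum_jv_p(n_j)=0$ whenever $z\in I_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Choice of conditions.}
Fix a typical shape. A \emph{site} is a prime dividing $f_0$ or an index $i\in\{1,\dots,r\}$. A tuple $(n_j)$ is described by a labelling $\nu$, which assigns to each site the vector $(v_p(n_j))_j\in\FF_\ell^{\ell+1}$ at the corresponding prime $p$. It suffices to treat the labellings whose values span a given non-zero subspace $W$.

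Conditions (2)--(4) confine the label at an index of type $C$ to a subspace $A_C$. Let $J(C)=\{j:\chi_j|_C\neq0\}$, and let $\pi_C$ be the projection onto the coordinates in $J(C)$.

Given $\nu$, choose a set $Q$ of at most $\ell+2$ sites whose labels span $W$, and which contains an index $i_0$ with $0\in J(C_{i_0})$. For each index $i\notin Q$, choose $J_i\subseteq J(C_i)$ of size $\dim\pi_{C_i}(W)$ such that $W$ projects onto $\FF_\ell^{J_i}$. We retain only the following consequences of (1), for $i\notin Q$:
\begin{itemize}
\item $(\chi_j,n_j)_{p_i}=0$ for $j\in J_i$;
\item $(\chi_0,n_0)_{p_i}=0$, if $a\geq2$, $z\notin C_i$ and $v_{p_i}(n_0)\neq0$.
\end{itemize}
In the second case $\chi_0|_{C_i}=0$ by \eqref{eq:chi0}, so $0\notin J_i$.

\emph{Step 2: Oscillation.}
Detect these equations with additive characters of $\FF_\ell$. We claim that every non-trivial linear combination of the symbols gives an oscillating function. Choose an index $i$ at which some coefficient is non-zero. By \eqref{eq:symbol}, as a function of $\fp_i$ we obtain a constant times $\psi(p_i)(n/\fp_i)_\ell$, with a Dirichlet character $\psi$ and a rational number $n$ which involve only the other ramified primes. The symbols at another index $i'\notin Q$ contribute only a character modulo $p_{i'}$ to $\psi$ and a power of $p_{i'}$ to $n$.

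Suppose that some $j\in J_i$ has a non-zero coefficient. Then the valuation of $n$ at a site of $Q$ is a linear form in its label, and this form does not vanish on $W$. So $n$ is not an $\ell$th power. As $\ell$ is odd, $k_{C_i}(n^{1/\ell})$ is not abelian over $\QQ$, and hence our character of $\fp_i$ is non-trivial. Otherwise the only symbol at $i$ which occurs is $(\chi_0,n_0)_{p_i}$. Then $\psi$ is ramified at $p_{i_0}$ while $n$ is prime to $p_{i_0}$, so the character is again non-trivial. This proves the claim.

\emph{Step 3: The main term.}
There are $(\log X)^{O(1)}$ labellings. By Proposition \ref{prop:osc}, it remains to show that $\sum_\nu\ell^{-c(\nu)}\to0$, where $c(\nu)$ is the number of equations retained. Put
\[
\tau_C=\frac1{|\pi_C(W)|}\sum_{x\in W\cap A_C}\kappa_C(x),
\]
where $\kappa_C(x)=1/\ell$ if $a\geq2$, $z\notin C$ and $x_0\neq0$, and $\kappa_C(x)=1$ otherwise. As $|Q|$ is bounded,
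\[
\sum_\nu\ell^{-c(\nu)}\ll|W|^{\omega(f_0)}\prod_C\tau_C^{r_C}\ll e^{O(\varepsilon\mathcal L)}\Big(\prod_C\tau_C\Big)^{\mathcal L},
\]
where the constant in the exponent depends only on $G$. Since $\varepsilon$ is small, it is enough to prove that $\prod_C\tau_C<1$. Now $\tau_C$ depends only on $C\cap G_\ell$, and equals $1$ if this is trivial. Every type in $G_\ell$ is the $\ell$-part of the same number of types. So we may restrict the product to $C\subseteq G_\ell$. Let $\mathbf e_0,\dots,\mathbf e_\ell$ be the standard basis, and let $\Sigma$ be the hyperplane $\sum_j x_j=0$.

Suppose that $a=1$. Each $\pi_C$ is injective on $A_C$, so $\tau_C\leq1$. If equality holds for $C=\langle z\rangle$, then $W\subseteq\Sigma$. If it holds for $C=G_\ell\cap\ker\chi_j$ with $j\geq1$, then $x_j\mathbf e_j\in W$ for all $x\in W$. So equality for all $C$ would force $W=0$.

Suppose that $a\geq2$. If $z\in C$, then $\pi_C$ is again injective on $A_C$, and $\tau_C\leq1$. These types include $\ell$ types of order $\ell^a$, one in $\ker\chi_j$ for each $j\geq1$, for which $A_C=\Sigma\cap\{x_j=0\}$. There are also exactly $\ell$ types not containing $z$, and for these $\pi_C$ forgets only the coordinate $0$.

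If $\mathbf e_0\in W$, then $\tau_C\leq1/\ell$ for the types of order $\ell^a$, and $\tau_C=2-1/\ell$ for the types not containing $z$. The product is then at most $(2/\ell)^\ell<1$. If $\mathbf e_0\notin W$, then $\tau_C\leq1$ for all $C$. Equality for all types of order $\ell^a$ would give $x-x_j\mathbf e_j\in W\cap\Sigma$ for all $x\in W$ and $j\geq1$. Some $x\in W$ has $x_j\neq0$ with $j\geq1$, so that $\mathbf e_j\in W$. Applying the same relation to $\mathbf e_j$ and an index $j'\neq0,j$ gives $\mathbf e_j\in\Sigma$, which is false.
\end{proof}

For $\ell=2$, quadratic reciprocity produces one further solution. Let $G=(\ZZ/2\ZZ)^2$, and let $F_j=\QQ(\sqrt{d_j})$ for $j=1,2,3$ be the quadratic subfields of $K$, with $d_j$ square-free.

\begin{proposition}\label{prop:reltwo}
For $100\%$ of $(\ZZ/2\ZZ)^2$-fields the following holds. For $j=1,2$, let $m_j$ be a square-free integer which divides $2d_j$ and is a norm from $F_j$. Suppose that $v_p(m_1)=v_p(m_2)$ for all odd $p$ dividing both $d_1$ and $d_2$. Then $(m_1,m_2)$ is $(1,1)$ or $(-d_1,-d_2)$.
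\end{proposition}

\begin{proof}
There is a function $\nu$ from the odd ramified primes to $\{0,1\}$ with $v_p(m_j)=\nu(p)$ for odd $p\mid d_j$. Suppose first that $\nu$ is constant. As $-d_j$ is a norm from $F_j$, we may multiply by $(-d_1,-d_2)$ modulo squares to arrange that $\nu=0$. Then $m_1=m_2=1$, by Proposition \ref{prop:norms} with $F=\QQ$.

Now fix a typical shape, a non-constant function $\nu$ on its odd sites, and the signs and $2$-adic valuations of the $m_j$. Choose a set $Q$ containing one odd site for each pair (type, value of $\nu$) which occurs. Let $i\notin Q$ be an index with $p_i\mid d_j$. As a function of $p_i$, the Hilbert symbol $(m_j,d_j)_{p_i}$ is a quadratic Dirichlet character. It is ramified at $q\in Q$ exactly when $q\mid d_j$ and $\nu(q)\neq\nu(p_i)$. A symbol at another index $i'\notin Q$ is a constant times a character of $p_i$ modulo $4p_{i'}$.

Call a set of symbols at $i$ \emph{usable} if every non-empty product of its members is ramified at a site of $Q$. If we retain a usable set at each index outside $Q$, then every non-empty product of the retained symbols is oscillating.

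Call a type \emph{mixed} if $\nu$ takes both values on it. Every index of mixed type outside $Q$ has a usable symbol. Let $C$ be the type of the odd primes dividing both $d_1$ and $d_2$. We gain one further symbol at each index outside $Q$ of some type, as follows.
\begin{itemize}
\item If $C$ is not mixed, then each such index of type $C$ has a usable symbol, since $\nu$ is not constant.
\item If $C$ is mixed and $C'$ is not, then each such index of type $C'$ has a usable symbol.
\item If all three types are mixed, then the two symbols at such an index of type $C$ form a usable set.
\end{itemize}
If $r'$ indices have mixed type, we can thus retain $r'+(1-2\varepsilon)\mathcal L-O(1)$ symbols. There are $O(2^{r'+\omega(f_0)})$ functions $\nu$ with a given set of mixed types. The main terms therefore sum to $O(2^{-(1-O(\varepsilon))\mathcal L})$, and Proposition \ref{prop:osc} applies.
\end{proof}

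\section{The extension class}\label{sec:class}

\subsection{The fundamental class}
In this subsection $K$ is any abelian field with group $G$. Let $J$ be its group of ideles, let $U\subset J$ consist of the ideles which are units at all finite places, and let $E=\OO_K^\times$. We have an exact sequence
\begin{equation}\label{eq:ideles}
1\to U/E\to J/K^\times\to\Cl_K\to1 .
\end{equation}
The invariant map $\inv$ identifies $\HH^2(G,J/K^\times)$ with $\frac1{|G|}\ZZ/\ZZ$. We also write $\inv$ for the induced map on $\HH^2(G,U/E)$. The Shafarevich--Weil theorem \cite[Ch.~XV]{AT} states that the class of \eqref{eq:HES} is the image in $\HH^2(G,\Cl_K)$ of the class with invariant $1/|G|$. Put
\[
S(K)=\ker\big(\HH^3(G,E)\to\HH^3(G,U)\big).
\]
For a finite group $D$ we identify $\HH^2(D,\ZZ)$ with $\Hom(D,\QQ/\ZZ)$. We choose a prime $\fP$ of $K$ above each $p$, with normalised valuation $v_\fP$. The next lemma is standard.

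\begin{lemma}\label{lem:local}
The map $\HH^2(D_p,K_\fP^\times)\to\HH^2(D_p,\ZZ)$ induced by $v_\fP$ sends the class with invariant $t$ to the unramified character with value $e_pt$ at Frobenius. So its image consists of all unramified characters, and its kernel is $\frac1{e_p}\ZZ/\ZZ$.
\end{lemma}

\begin{proof}
Inflate to a sufficiently large unramified extension of $K_\fP$. The class becomes the cup product of $p$ with the unramified character taking the value $t$ at Frobenius. Now use $v_\fP(p)=e_p$.
\end{proof}

\begin{lemma}\label{lem:order}
The invariant map induces a homomorphism
\[
\iota:S(K)\to\tfrac1{|G|}\ZZ\big/\tfrac1{e(K)}\ZZ .
\]
If $t(K)$ is the order of its image, then $o(K)=|G|/(e(K)t(K))$.
\end{lemma}

\begin{proof}
By \eqref{eq:ideles}, $o(K)$ is the index of $\inv\HH^2(G,U/E)$ in $\frac1{|G|}\ZZ/\ZZ$. The sequence
\[
\HH^2(G,U)\to\HH^2(G,U/E)\to S(K)\to0
\]
is exact. By Lemma \ref{lem:local}, the invariants of the classes from $\HH^2(G,U)$ form $\frac1{e(K)}\ZZ/\ZZ$. The infinite place adds nothing, in view of \eqref{eq:e}.
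\end{proof}

If $a\in K^\times$ generates a $G$-invariant ideal, let $[a]\in\HH^1(G,E)$ be the class of $g\mapsto g(a)/a$. By Hilbert's Theorem 90 every class has this form, and $[a]=0$ exactly when $(a)$ has a rational generator.

\begin{lemma}\label{lem:formula}
Let $\xi=\sum_j\psi_j\cup[a_j]$ with $\psi_j\in\HH^2(G,\ZZ)$, and put $\theta_p=\sum_jv_\fP(a_j)\psi_j|_{D_p}$. Then $\xi\in S(K)$ if and only if every $\theta_p$ is unramified. In this case
\[
\iota(\xi)=-\sum_{p\text{ ramified}}\theta_p(\Frob_p)/e_p .
\]
\end{lemma}

\begin{proof}
Let $P=K^\times/E$ be the group of principal ideals, and let $y=\sum_j\psi_j\cup(a_j)\in\HH^2(G,P)$. Then $\xi$ is the coboundary of $y$. The image of $y$ in $\HH^2(G,J/U)=\bigoplus_p\HH^2(D_p,\ZZ)$ is $(\theta_p)_p$. Hence $\xi$ vanishes in $\HH^3(G,U)$ if and only if $(\theta_p)_p$ lifts to $\HH^2(G,J)$. The first assertion now follows from Lemma \ref{lem:local}.

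If $\xi\in S(K)$, then $y$ lifts to some $\tilde y\in\HH^2(G,K^\times U)$. We have $K^\times U/E=P\times U/E$; let $(y,c)$ be the image of $\tilde y$ in the cohomology of this product. Its coboundary in $\HH^3(G,E)$ is zero, so $-c$ lifts $\xi$. Moreover $\inv(c)$ is the sum of the local invariants of $\tilde y$, and Lemma \ref{lem:local} gives $e_p\inv_p(\tilde y)=\theta_p(\Frob_p)$. The invariants at the infinite place and the unramified primes are killed by $\exp(G)$, so they may be omitted.
\end{proof}

\subsection{The cohomology of the units}
Let $\Gamma$ be a finite abelian $\ell$-group and $\chi$ a non-trivial character of $\Gamma$. Let $R_\chi=\ZZ_\ell[\chi]$, with $\Gamma$ acting through $\chi$, and let $\lambda$ be a uniformiser of $R_\chi$. Define a non-zero homomorphism $\chi^\flat:\Gamma\to\FF_\ell$ by $\chi^\flat(g)=(\chi(g)-1)/\lambda\bmod\lambda$.

\begin{lemma}\label{lem:lattice}
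The groups $\HH^i(\Gamma,R_\chi)$ are killed by $\lambda$, and hence by $\ell$. The group $\HH^1(\Gamma,R_\chi)$ has order $\ell$ and is generated by the class $h_\chi$ of $g\mapsto(\chi(g)-1)/\lambda$. If $\Gamma$ has rank two, then $\HH^3(\Gamma,R_\chi)=\HH^2(\Gamma,\ZZ)\cup h_\chi$.
\end{lemma}

\begin{proof}
Each $g\in\Gamma$ acts trivially on cohomology, so $\chi(g)-1$ kills it. The sequence $0\to R_\chi\xrightarrow{\lambda}R_\chi\to\FF_\ell\to0$ therefore gives surjections $\delta:\HH^i(\Gamma,\FF_\ell)\to\HH^{i+1}(\Gamma,R_\chi)$. For $i=0$ this is an isomorphism, and $\delta(1)=h_\chi$.

Let $\Gamma$ have rank two. The image of $\HH^2(\Gamma,\ZZ)$ in $\HH^2(\Gamma,\FF_\ell)$ has codimension one, and consists of the classes with trivial commutator pairing. The map $\delta$ sends it onto $\HH^2(\Gamma,\ZZ)\cup h_\chi$. So it suffices to find a class in $\ker\delta$ with non-trivial pairing. For $\phi\in\HH^1(\Gamma,\FF_\ell)$, the reduction of $\delta(\phi)$ lies in $\ker\delta$, and its pairing is $\chi^\flat(g)\phi(g')-\chi^\flat(g')\phi(g)$. This is non-trivial when $\phi$ is not a multiple of $\chi^\flat$.
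\end{proof}

\begin{lemma}\label{lem:units}
Let $K$ satisfy \eqref{eq:disjoint} and Proposition \ref{prop:norms}. Let $\ell$ divide $|G|$, and let $E_\ell$ be the unit group of $K_\ell$.
\begin{enumerate}
\item If $\ell$ is odd, then $E_\ell\otimes\ZZ_\ell\cong\bigoplus_\chi R_\chi$, where $\chi$ runs over the non-trivial characters of $G_\ell$ up to Galois conjugacy. In particular, $\ell$ kills $\HH^3(G_\ell,E_\ell)$.
\item If $\ell=2$, then $4$ kills $\HH^3(G_2,E_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F\subseteq K_\ell$, put
\[
\Lambda(F)=\OO_F^\times/\{\pm1\}\quad(\ell\text{ odd}),\qquad
\Lambda(F)=\big(\OO_F[1/2]^\times\cdot\sqrt2^{\,\ZZ}\big)/\{\pm1\}\quad(\ell=2).
\]
Here $G_2$ acts on $K_2(\sqrt2)$ fixing $\sqrt2$. By \eqref{eq:disjoint} these groups are lattices, and we write them additively.

Let $F\subset F'\subseteq K_\ell$ have degree $\ell$, and let $C$ be as in Proposition \ref{prop:norms}. An element of $F^\times$ which is an $\ell$th power in $Fk_C$ lies in $F^{\times\ell}$ if $\ell$ is odd, and in $\langle-1,2\rangle F^{\times2}$ if $\ell=2$. So the norm maps $\Lambda(F')$ into $\ell\Lambda(F)$. By induction along a chain of subgroups, $\Lambda(K_\ell)$ is stable under the idempotent $\epsilon_V=|V|^{-1}\sum_{g\in V}g$ of the group algebra, for every subgroup $V\subseteq G_\ell$.

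The idempotent of the conjugacy class of a non-trivial $\chi$ is $\epsilon_V-\epsilon_{V'}$, where $V=\ker\chi$ and $V'/V$ has order $\ell$. Hence $\Lambda(K_\ell)\otimes\ZZ_\ell$ is the direct sum of its isotypic parts, and the $\chi$-part is free over $R_\chi$. For odd $\ell$, the field $K_\ell$ is totally real, and (1) follows from Dirichlet's unit theorem.

For $\ell=2$, let $\Lambda_0\subseteq\Lambda(K_2)$ consist of the classes of algebraic units. It is a saturated sublattice without invariants, so $\Lambda_0\otimes\ZZ_2$ is a sum of modules $R_\chi$. Thus $2$ kills $\HH^3(G_2,\Lambda_0)$. Squaring defines an equivariant map $\Lambda_0\to E_2$, and the composite $E_2\to\Lambda_0\to E_2$ is squaring on $E_2$. This proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:order}}
Restriction to the Hilbert class field of $K_\ell$ maps the sequence \eqref{eq:HES} for $K$ to that for $K_\ell$. So the class for $K$ maps to the inflation of the class for $K_\ell$. Inflation is injective here, because $G\to G_\ell$ has a section. Thus
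\begin{equation}\label{eq:sylow}
o(K_\ell)\mid o(K).
\end{equation}
As $e(K_\ell)$ is the $\ell$-part of $e(K)$, Lemma \ref{lem:order} shows that the $\ell$-part of $t(K)$ divides $t(K_\ell)$. The latter is the order of a cyclic subquotient of $\HH^3(G_\ell,E_\ell)$. The theorem now follows from Lemma \ref{lem:units}. \qed

\subsection{Proof of Theorem \ref{thm:odd}}
Let $\ell$ be an odd prime such that $G_\ell$ is not cyclic. By \eqref{eq:sylow}, it suffices to show that $o(K_\ell)>1$ for $100\%$ of $G$-fields. We have $e(K_\ell)=\exp(G_\ell)$, and we may assume that $t(K_\ell)\mid\ell$ by Lemma \ref{lem:units}. This finishes the proof unless $G_\ell\cong\ZZ/\ell^a\ZZ\oplus\ZZ/\ell\ZZ$. In that case we assume also that $K$ satisfies Proposition \ref{prop:relodd} for every $z$, and we show that $\iota=0$ for $K_\ell$. From now on we write $K,G,E$ for $K_\ell,G_\ell,E_\ell$.

Identify $\Lambda=E\otimes\ZZ_\ell$ with $\bigoplus_\chi R_\chi$. Let $F_\chi$ be the field cut out by $\chi$, and let $F_\chi^\flat$ be its subfield of degree $\ell$, which is cut out by $\chi^\flat$. The class $h_\chi$ has order $\ell$ and is inflated from $F_\chi$. Hence
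\[
h_\chi=[a_\chi],\qquad a_\chi\in F_\chi^\times,\qquad (a_\chi)^\ell=(n_\chi),\qquad n_\chi\in\QQ^\times\smallsetminus\QQ^{\times\ell}.
\]
In particular, $\ell\mid v_p(n_\chi)$ unless $p$ ramifies in $F_\chi$.

\begin{lemma}\label{lem:isnorm}
The number $n_\chi$ is a norm from $F_\chi^\flat$.
\end{lemma}

\begin{proof}
Let $\eta=a_\chi^\ell/n_\chi\in E$, so that $g(\eta)/\eta=(g(a_\chi)/a_\chi)^\ell$. Since $\Lambda^G=0$, the formula for $h_\chi$ shows that $\eta$ is congruent modulo $\ell\Lambda$ to $\ell/\lambda\in R_\chi$. As $\ell$ is odd, $\ell/\lambda^2\in R_\chi$. Choose $\eta'\in E$ congruent to it modulo $\ell\Lambda$. Then, modulo $K^{\times\ell}$,
\[
g(\eta')/\eta'\equiv\eta^{\chi^\flat(g)}\equiv n_\chi^{-\chi^\flat(g)}\qquad(g\in G).
\]
Put $F=F_\chi^\flat$. As $K$ contains no primitive $\ell$th root of unity, $F^\times/F^{\times\ell}$ maps isomorphically onto the $\Gal(K/F)$-invariants of $K^\times/K^{\times\ell}$. So the class of $\eta'$ comes from some $x\in F^\times$, and $n_\chi=(g(x)/x)y^\ell$ for suitable $g\in G$ and $y\in F^\times$. Taking norms gives $n_\chi^\ell=N_{F/\QQ}(y)^\ell$, and the lemma follows.
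\end{proof}

Let $\xi\in S(K)$. By Lemma \ref{lem:lattice} we may write $\xi=\sum_\chi\psi_\chi\cup h_\chi$. For ramified $p$, the character in Lemma \ref{lem:formula} is
\[
\theta_p=\frac{e_p}\ell\sum_\chi v_p(n_\chi)\psi_\chi|_{D_p}.
\]
Let $z$ and $F_0,\dots,F_\ell$ be as in Proposition \ref{prop:relodd}. Write $\psi_\chi(z)=c_\chi/\ell$, and put
\[
n_j=\prod_{\chi:\,F_\chi^\flat=F_j}n_\chi^{c_\chi}\in\QQ^\times/\QQ^{\times\ell}.
\]
These satisfy condition (1) of that proposition, by Lemma \ref{lem:isnorm}. Every $\chi$ of order at least $\ell^2$ has $F_\chi^\flat=F_0$, which gives (2). If $z\in I_p$, then $z$ is $e_p/\ell$ times a generator of the cyclic group $I_p$. As $\theta_p$ is unramified, we obtain (4).

Suppose that $a=1$. The primes with $z\in I_p$ are unramified in $F_0$, so (4) still holds when $n_0$ is replaced by $1$. The proposition gives $n_j=1$ for $j\geq1$. In other words, $\psi_\chi(z)=0$ whenever $z\notin\ker\chi$. Such $z$ generate $G$, so every $\psi_\chi$ vanishes and $\xi=0$.

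Suppose that $a\geq2$. Then (3) holds too, so $\prod_\chi n_\chi^{c_\chi}$ is an $\ell$th power. By \eqref{eq:chi0} we have $\ell^{a-1}\psi_\chi=c_\chi\chi_0/\ell$. Hence, for every ramified $p$,
\[
\frac{\ell^a}{e_p}\theta_p=\Big(\sum_\chi c_\chi v_p(n_\chi)\Big)\frac{\chi_0}\ell\Big|_{D_p}=0 .
\]
Since $e(K)=\ell^a$, Lemma \ref{lem:formula} gives $\iota(\xi)=0$. In both cases $o(K)=\ell$. \qed

\subsection{Proof of Theorem \ref{thm:general}}
For cyclic $G$, part (1) follows from \eqref{eq:e} and Lemma \ref{lem:order}. If $|G|/\exp(G)=2$, then the odd part of $G$ is cyclic and there is a surjection $\ZZ_2^\times\to G_2$. Replacing $\varphi_2$ by this surjection defines a map on $G$-fields. It has fibres of bounded size and increases the conductor by a bounded factor, so its image contains a positive proportion of $G$-fields. These fields have $e(K)=|G|$, and hence $o(K)=1$.

For (2), by Theorem \ref{thm:odd} we may assume that $16$ divides $|G|/\exp(G)$. Then $8$ divides $|G|/e(K)$, so Theorem \ref{thm:order} shows that $o(K)$ is even for $100\%$ of $G$-fields. \qed

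\subsection{Proof of Theorem \ref{thm:biquad}}
Let $\chi_j\in\HH^2(G,\ZZ)$ be the character of $F_j=\QQ(\sqrt{d_j})$. If $2$ is totally ramified, then $e(K)=4$ and the sequence splits. So for (1) and (2) we may assume that $e(K)=2$. The sequence then splits if and only if $\iota\neq0$.

\emph{Step 1: Sufficiency.}
Consider
\[
\xi_0=\chi_1\cup[\sqrt{d_2}]+\chi_2\cup[\sqrt{d_1}].
\]
If $p\nmid d_1d_2$, then $\theta_p=0$. If $p\mid d_1d_2$, then $\theta_p=\chi_j|_{D_p}$ for the unique $j$ with $p\nmid d_j$. This character is unramified, since $e_p=2$ and $p$ ramifies in the other two quadratic subfields. By Lemma \ref{lem:formula}, we have $\xi_0\in S(K)$ and $\iota(\xi_0)\equiv s/4\bmod\frac12\ZZ$, where $s$ is the number of primes counted in \eqref{eq:star}. This proves (1).

\emph{Step 2: Necessity.}
It suffices to show that $S(K)\subseteq\{0,\xi_0\}$ for $100\%$ of fields. Assume that $K$ has typical shape and satisfies Propositions \ref{prop:norms} and \ref{prop:reltwo}, the latter for every numbering of the $F_j$.

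For $u\in E$ we have $u^2=\pm\prod_jN_{K/F_j}(u)$, and each norm is a square in $F_j$ by Proposition \ref{prop:norms}. Since the only roots of unity in $K$ are $\pm1$, the group $E$ is generated by $-1$ and the fundamental units of the real $F_j$. These units have norm $1$, again by Proposition \ref{prop:norms}. So, as a $G$-module, $E$ is the direct sum of $\{\pm1\}$ and a lattice of rank one for each real $F_j$. The group $\HH^3(G,\{\pm1\})$ consists of the binary cubic forms over $\FF_2$, and each cubic monomial is divisible by a square. Together with Lemma \ref{lem:lattice}, this shows that every $\xi\in\HH^3(G,E)$ has the form
\[
\xi=\sum_{F_j\text{ real}}\psi_j\cup[a_j]+\sum_{i,j\in\{1,2\}}t_{ij}\,\chi_i\cup[\sqrt{d_j}],\qquad t_{ij}\in\FF_2,
\]
where $a_j\in F_j^\times$ and $[a_j]\neq0,[\sqrt{d_j}]$. Put $\psi_j=0$ if $F_j$ is imaginary. For real $F_j$, let $n_j$ be the square-free part of $N_{F_j/\QQ}(a_j)$. It divides $2d_j$ and is different from $\pm1$ and $\pm d_j$.

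Suppose that $\xi\in S(K)$. Let $z$ generate $\Gal(K/F_3)$, and write $\psi_j(z)=c_j/2$ with $c_j\in\{0,1\}$. At the odd primes dividing both $d_1$ and $d_2$, the condition $\theta_p(z)=0$ reads
\[
c_1v_p(n_1)+c_2v_p(n_2)\equiv t\bmod2,
\]
with $t\in\{0,1\}$ independent of $p$. If $c_1=1$, then the square-free parts of $n_1(-d_1)^t$ and $n_2^{c_2}$ contradict Proposition \ref{prop:reltwo}. So $c_1=0$. By symmetry, each $\psi_j$ vanishes outside $\Gal(K/F_j)$, and hence $\psi_j=0$. As all three types occur, the remaining conditions say that the bilinear form with matrix $(t_{ij})$ is alternating. Thus $\xi\in\{0,\xi_0\}$, which proves (2).

\emph{Step 3: The proportion.}
Let $b_j$ be the product of the odd ramified primes which do not divide $d_j$. Put $\beta_j=(b_j-1)/2$ and $b_j^*=(-1)^{\beta_j}b_j$. A homomorphism $\varphi$ is given by $\varphi_2$ together with any triple $(b_1,b_2,b_3)$ of positive integers with odd square-free product.

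The number of triples with product at most $Y$ is asymptotic to a positive multiple of $Y(\log Y)^2$. Moreover, $(\beta_1,\beta_2,\beta_3)$ is equidistributed modulo $2$. Indeed, twisting $m$ of the variables by the non-trivial character $\chi_{-4}$ modulo $4$ gives the Dirichlet series $\zeta(s)^{3-m}L(s,\chi_{-4})^m$, up to an Euler product which converges absolutely for $\operatorname{Re}s>1/2$. The non-surjective $\varphi$ are negligible.

If $\varphi_2$ is not surjective, we may renumber so that
\[
d_1=ub_2^*b_3^*,\qquad d_2=ub_1^*b_3^*,\qquad d_3=b_1^*b_2^*,\qquad u\in\{\pm1,\pm2\}.
\]
Then $(-1)^s=\prod_j\big(\frac{d_j}{b_j}\big)$, with the extra factor $\big(\frac2{b_1b_2}\big)$ when $u$ is even. By quadratic reciprocity,
\[
s\equiv\beta_1\beta_2+(\beta_1+\beta_2)(\beta_3+\sigma)\bmod2,
\]
where $\sigma=0$ if $u>0$ and $\sigma=1$ if $u<0$. So $s$ is odd for exactly half of the triples.

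There are six surjective $\varphi_2$, all of conductor $8$. The others consist of one of conductor $1$, three of conductor $4$ and six of conductor $8$. Each $\varphi_2$ occurs with frequency inversely proportional to its conductor. The proportion of fields satisfying \eqref{eq:star} is therefore
\[
\frac{\frac68+\frac12\left(1+\frac34+\frac68\right)}{\frac68+\left(1+\frac34+\frac68\right)}=\frac8{13}.
\]
Together with (1) and (2), this proves (3). \qed

\end{document}
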